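\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{The space of harmonic tori in the $3$-sphere\\ of higher spectral genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spectral curves of harmonic maps from a $2$-torus to $\S^3$ in arbitrary spectral genus $g$. For $g=1$, Carberry and Ogilvie showed that they are dense among real hyperelliptic curves and that every path component is a plane or an annulus. We prove density for every $g$. We also determine which surfaces of finite type arise as path components along which the period map is a submersion: they are exactly the orientable ones. The surface of genus $h$ with $b$ punctures arises infinitely often whenever $g\geq 6(h+1)(2h+5)+b-1$. In particular there are compact components, and their genus can be exponentially large in $g$. The proof finds a limit in which the period conditions reduce to a level set of a solution of the wave equation.
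\end{abstract}

\section{Introduction}

This paper concerns the topology of the moduli space of harmonic maps from a $2$-torus to $\S^3$. By a theorem of Hitchin~\cite{Hi}, such a map is encoded by a hyperelliptic curve, called its spectral curve, together with two differentials and a line bundle. Once the curve is known the other data are easy to list, so the question is what the set of spectral curves looks like. Let $\cH_g$ be the space of curves
\begin{equation}\label{curve}
\eta^2=P(\zeta)=\prod_{l=0}^g(\zeta-\alpha_l)(1-\bar\alpha_l\zeta),
\end{equation}
where the $\alpha_l$ are distinct, unordered points of the open unit disc $D$. It is a manifold of real dimension $2g+2$. Let $\cS_g\subset\cH_g$ be the set of spectral curves, and let $\cH_g^\circ$ be the connected, open and dense subset where $P(0)\neq0$.

The set $\cS_0$ is a disc. Carberry and Ogilvie~\cite{CO20} showed that $\cS_1$ is a dense collection of leaves of a foliation and enumerated its path components, each of which is a plane (a `helicoid') or an annulus. They proposed higher genus as a direction for further work. We show that the dense foliation persists in every genus, and we find the list of surfaces of finite type that replaces the plane and the annulus.

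On $\cH_g^\circ$ there is a locally defined period map $\Phi$ to the Grassmannian of planes in $\R^{g+2}$, and a curve is spectral when its plane is rational. Call a curve of $\cH^\circ_g$ \emph{regular} if $\Phi$ is a submersion there. Say that a connected surface $F$ \emph{occurs in genus $g$} if there are an open set $\mathcal U\subset\cH_g$ of regular curves, a ball $V\subset\R^{2g}$ and a diffeomorphism $\mathcal U\cong V\times F$ such that
\[
\cS_g\cap\mathcal U=(V\cap\Q^{2g})\times F,
\]
and each of these rational slices is closed in $\cH_g$ and is an entire path component of $\cS_g$.

Our results are as follows. {\bf Theorem~\ref{dense}} shows that, for every $g$, the regular curves form an open dense set foliated by orientable surfaces, and the leaves that consist of spectral curves are dense. The main result is {\bf Theorem~\ref{main}}: the orientable surface of genus $h$ with $b\geq0$ punctures occurs in every genus
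\[
g\geq 6(h+1)(2h+5)+b-1 .
\]
Thus a connected surface of finite type is a regular component of some $\cS_g$ if and only if it is orientable ({\bf Theorem~\ref{iff}}). For example, $\cS_g$ has infinitely many components that are $2$-spheres once $g\geq29$. {\bf Theorem~\ref{exp}} gives compact components whose genus grows exponentially with $g$.

To see where these surfaces come from, let one of the two points at which the closing conditions are imposed move along the unit circle. The deformations that preserve the periods then form a three-dimensional space, and a leaf is a level set of the angle of the moving point. We attach small handles to the curve at special points, where the position of a handle depends on the deformation like a square root. In a limit, each handle adds to the angle the real part of the square root of an affine function. With enough handles the sum approximates any given polynomial solution of the wave equation in three variables, and such solutions have closed level surfaces of every genus. Nodes on the unit circle then supply the punctures.

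Several ingredients come from earlier work. The description of Whitham deformations by a quadratic polynomial $Q$ is taken from~\cite{KSS,CO19}. The second of these papers treats the local smoothness of the moduli space of harmonic tori. Opening nodes on the unit circle goes back to~\cite{EKT,Ja}. Carberry and Schmidt~\cite{CS} used it to prove density for constant mean curvature tori in $\S^3$, and Theorem~\ref{dense} follows their strategy. For the sinh-Gordon equation without closing conditions, Hasse, Ogilvie and Schmidt~\cite{HOS} study three-dimensional level sets of a Grassmannian period map, and Ogilvie~\cite{Og} continues them through nodes on the unit circle. Lemma~\ref{whitham} is a version of their kernel computations. The logarithmic relation~\eqref{imag} is a simple case of the degenerations studied in~\cite{GKN}. Prescribing a level set by approximating a model solution is in the spirit of~\cite{EP}. The global descriptions that we know of, such as~\cite{KSS,CO20,CKKS}, are in genus at most two. The new step here is the limit in Lemma~\ref{limit} and its use to produce entire components.

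We do not enumerate all components of $\cS_g$ for any $g\geq2$, and we have not tried to optimise the bound on $g$. We also leave open whether there are singular components or components of infinite type.

Section~\ref{sec:sym} introduces the special points and finds explicit curves with many of them. Section~\ref{sec:main} attaches handles to these curves and proves the main results. Section~\ref{sec:cor} draws two consequences.

We use Hitchin's theorem~\cite[Theorem~8.1]{Hi} in the form given in~\cite{CO19,CO20}. The curve~\eqref{curve} has the involutions $\sigma(\zeta,\eta)=(\zeta,-\eta)$ and $\rho(\zeta,\eta)=(\bar\zeta^{-1},\bar\zeta^{-g-1}\bar\eta)$. The second fixes the points over $\S^1$.

\begin{thm}[Hitchin]
Let $\Sigma\in\cH_g$. A tuple $(\Sigma,\Theta^1,\Theta^2,E)$ is the spectral data of a harmonic map of a torus to $\S^3$ if and only if the following hold.
\begin{itemize}
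\item[(H1)] Each $\Theta^l$ has double poles without residues over $0$ and $\infty$ and no other poles, and satisfies $\sigma^*\Theta^l=-\Theta^l$ and $\rho^*\Theta^l=-\overline{\Theta^l}$.
\item[(H2)] The principal parts of $\Theta^1$ and $\Theta^2$ are independent over $\R$.
\item[(H3)] The periods of each $\Theta^l$ lie in $2\pi i\Z$. So do its integrals along paths joining the two points over $1$, and joining the two points over $-1$.
\item[(H4)] $E^*$ is a line bundle of degree $g+1$ that is quaternionic for $\rho\sigma$.
\end{itemize}
On every such curve the line bundles satisfying (H4) form a real $g$-torus.
\end{thm}

\section{Curves with a Cyclic Symmetry}\label{sec:sym}

Let $\Sigma\in\cH_g^\circ$. With subscripts denoting coefficients, the differentials satisfying (H1), where lower order poles are allowed, are
\begin{equation}\label{diff}
B(\zeta)\frac{d\zeta}{\zeta^2\eta},\qquad \deg B\leq g+3,\quad B_{g+3-k}=\bar B_k,\quad 2P_0B_1=P_1B_0 .
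\end{equation}
They form a real vector space of dimension $g+2$. Let $\cB$ be the subspace of those with imaginary periods. Fix a point over $0$, and let $c$ be the coefficient of $\zeta^{-2}d\zeta$ there. A differential of the second kind with imaginary periods exists, and is unique, for any given principal parts. Hence $c\colon\cB\to\C$ is an isomorphism of real vector spaces.

We write a basis of $\cB$ as a vector $\Theta=(\Theta^1,\Theta^2)$ and put $q=\int_{\alpha_0}\Theta$. The function $\Real q$ is single valued and is odd under $\sigma$ and $\rho$. It therefore vanishes at the branch points and over $\S^1$. For vectors in $\C^2$ put $v\wedge w=v^1w^2-v^2w^1$. We write $\zeta=e^{i\theta}$, $q'=dq/d\zeta$ and $q_\theta=i\zeta q'$.

Call $\Sigma$ \emph{admissible} if $\Theta^1$ and $\Theta^2$ have no common zero. Call a point of $D\setminus\{0\}$ a \emph{crossing point} if, at a point of $\Sigma$ over it, the vector $v=\Real q$ is nonzero and $v\wedge\Theta$ has a simple zero. The zero set of the harmonic function $\Real(v\wedge q)$ crosses itself there. A crossing point is never a branch point, and neither definition depends on the basis.

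\begin{lem}\label{base}
Every curve in $\cH_0^\circ$ is admissible. For each $n\geq3$ there is an admissible curve in $\cH_{n-1}^\circ$ with $n$ distinct crossing points.
\end{lem}

\begin{proof}
In genus zero the complex span of $\cB$ has the basis $d\eta$, $d(\eta/\zeta)$. A common zero would be a zero of both $d\eta$ and $\eta\,d\zeta$, and there is none.

For the second claim take $P=(\zeta^n-\alpha^n)(1-\alpha^n\zeta^n)$ with $0<\alpha<1$. The numerators of the elements of $\cB$ can be written $B=B_0B^++\bar B_0B^-$, where $B^+(0)=1$ and $\deg B^+\leq n$. The polynomial $B^+$ gives the line of differentials in $\cB\otimes\C$ that have no pole over $\infty$. Rotation of $\zeta$ by $2\pi/n$ preserves this line, so $B^+=1-K\zeta^n$. Symmetry under complex conjugation shows that $K$ is real. Thus
\[
B=B_0(1-K\zeta^n)+\bar B_0\,\zeta^2(\zeta^n-K).
\]
For $B_0=1$ the differential is real on $(\alpha,1)$, so its integral over this interval vanishes. With $d\mu=d\zeta/(\zeta^2\sqrt P)$ this says
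\[
K\int_\alpha^1(\zeta^2+\zeta^n)\,d\mu=\int_\alpha^1(1+\zeta^{n+2})\,d\mu .
\]
As $\alpha\to0$ the total mass of $\mu$ tends to infinity, since $P\leq1$, while the mass of each fixed interval $[\delta,1]$ stays bounded. Hence $K\to\infty$. Fix $\alpha$ such that $K>(n+2)/(n-2)$. Then $B^+$ and $B^-$ have no common root, so the curve is admissible.

Let $\omega^n=-1$ and consider the ray $\zeta=\omega x$, $0<x\leq1$, on the sheet where $\eta=i|\eta|$. The basis given by $B_0=\omega$ and $B_0=i\omega$ restricts to
\[
\Theta^1=\frac{1-Kx^2+Kx^n-x^{n+2}}{ix^2|\eta|}\,dx,\qquad
\Theta^2=\frac{1+Kx^2+Kx^n+x^{n+2}}{x^2|\eta|}\,dx .
\]
Since $\Real q=0$ at $x=1$, we have $\Real q^1=0$ and $\Real q^2<0$ for $x<1$. The numerator of $\Theta^1$ is positive at $0$ and vanishes at $1$, with derivative $K(n-2)-(n+2)>0$ there. So it has a root $x_0\in(0,1)$. It also vanishes at $1/x_0$, and by Descartes' rule it has at most three positive roots counted with multiplicity. Hence $x_0$ is simple, and $\omega x_0$ is a crossing point for each of the $n$ choices of $\omega$.
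\end{proof}

\section{Spectral Curves of Higher Genus}\label{sec:main}

The argument has four stages. Parts~\ref{sub:diff} and~\ref{sub:closing} give formulae for the differentials and the period map near a nodal curve. Part~\ref{sub:whitham} linearises the period map at that curve, which is enough to prove density. Part~\ref{sub:limit} rescales the period conditions and finds their limit, a system of quadratic and linear equations. Part~\ref{sub:top} chooses the coefficients of this system so that its solution set has a given topology. Afterwards we describe the spectral data over the resulting components.

\subsection{Formulae for the Differentials}\label{sub:diff}

Fix an admissible curve $\Sigma_0\in\cH^\circ_{g_0}$, a basis of $\cB$ on it, and distinct crossing points $\zeta_1,\dots,\zeta_n$. Fix also distinct points $\xi_1,\dots,\xi_m\in\S^1\setminus\{\pm1\}$ at which
\[
\Delta=q_\theta\wedge q_{\theta\theta}
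\]
is nonzero. Since $\Theta^1/\Theta^2$ is not constant, this excludes only finitely many points. Either of $m$ and $n$ may be zero. Put $g=g_0+m+2n$ and consider
\begin{equation}\label{family}
\begin{gathered}
P=\prod_{l=0}^{g_0}(\zeta-\alpha_l)(1-\bar\alpha_l\zeta)\ \prod_{j=1}^mG_j\ \prod_{k=1}^nH_kH_k^*,\\
G_j=\zeta\Big(4\sin^2\tfrac{\theta-\theta_j}{2}+e_j\Big),\\
H_k=(\zeta-z_k)^2-t_k,\qquad H_k^*=(1-\bar z_k\zeta)^2-\bar t_k\zeta^2 .
\end{gathered}
\end{equation}
Here the $\alpha_l$ are near the branch points of $\Sigma_0$, $e^{i\theta_j}$ is near $\xi_j$, $z_k$ is near $\zeta_k$, and $e_j\in\R$ and $t_k\in\C$ are small. The roots of $P$ determine these parameters. We call the roots of $G_j$ a \emph{gap} and those of $H_k$ a \emph{handle}. Where all $e_j>0$ and all $t_k\neq0$, the polynomial is a positive multiple of one of the form~\eqref{curve}, and the parameters are local coordinates on $\cH_g^\circ$. If some $e_j\leq0$ then $P$ has a root on $\S^1$.

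Outside small fixed discs around the points $\xi_j,\zeta_k,\bar\zeta_k^{-1}$, the factors $G_j,H_k,H_k^*$ have single valued square roots that are analytic in the parameters. There we identify the curve with the curve of genus $g_0$ defined by the $\alpha_l$. Cut $D$ along disjoint arcs from the $\alpha_l$ to $\S^1$ that avoid $0$, $\pm1$ and the small discs, and choose a sheet over the cut disc. Let $A_l$ be the cycle around the $l$th arc and its mirror image.

Given $c\in\C$ and $r\in\R^n$, there is a unique differential~\eqref{diff} with
\begin{itemize}
\item leading coefficient $c$ over $0$,
\item zero periods around $A_1,\dots,A_{g_0}$ and around the gaps, and
\item period $2\pi ir_k$ around the $k$th handle.
\end{itemize}
Indeed, the periods in the second item are automatically real, so these are $g+2$ real linear conditions. At $e=t=0$, a solution of the homogeneous problem is a holomorphic differential in genus $g_0$ with zero $A$-periods, and hence vanishes. So for small $e$ and $t$ the solution exists, is unique, and is real analytic in the parameters.

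We apply this to a pair $\Theta$, so from now on $c\in\C^2$ and $r_k\in\R^2$. Let $q=\int_{\alpha_0}\Theta$, continued along fixed paths in the cut disc.

\begin{lem}\label{local}
Use the coordinate $u=\zeta-z_k$ at the $k$th handle and the coordinate $u=2\sin\frac12(\theta-\theta_j)$ at the $j$th gap. Then, respectively,
\begin{align}
q&=N_k+r_k\log\big(u+\sqrt{u^2-t_k}\big)+R(u)\sqrt{u^2-t_k},\label{handle}\\
q&=\Gamma_j+R(u)\sqrt{u^2+e_j}.\label{gap}
\end{align}
In each case $R$ is holomorphic, and $N_k,\Gamma_j,R$ are real analytic in all parameters, including at $t_k=0$ and $e_j=0$. The vectors $q(\alpha_l)$ and $\Gamma_j$ are imaginary, as are the values of $q$ on $\S^1$ outside the small discs. For a curve in $\cH_g$, the periods of $\Theta$ are imaginary if and only if
\begin{equation}\label{imag}
\Real N_k+\tfrac12r_k\log|t_k|=0\qquad(1\leq k\leq n).
\end{equation}
\end{lem}

\begin{proof}
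For $t_k\ne0$ the curve over the $k$th disc is an annulus. On it the function $f=q-r_k\log(u+\sqrt{u^2-t_k})$ is single valued and $df$ is odd under $\sigma$. So $f$ is a constant plus an odd function, which is~\eqref{handle}. Moreover
\[
N_k=\frac1{2\pi i}\oint\frac{f\,du}{\sqrt{u^2-t_k}},
\]
and $R$ is the Cauchy integral of $(f-N_k)/\sqrt{u^2-t_k}$. Both integrals are over the boundary of the disc, so they are analytic up to and including $t_k=0$. The same argument with $r_k=0$ gives~\eqref{gap}.

Suppose that all $e_j>0$, and also cut $D$ from each gap to $\S^1$ and between the two roots of each handle. As the $r_k$ are real, $\Real q$ is single valued on the cut disc. It is constant on each boundary arc. Its jump across a cut that ends on $\S^1$ is half the period around that cut and its mirror image, and its value at the branch point is the mean of the two adjacent constants. The jumps sum to zero, so the jump at $A_0$ vanishes along with the others. All of these values therefore equal $\Real q(\alpha_0)=0$. By analyticity this also holds when some $e_j\leq0$.

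Finally, the periods are imaginary exactly when $\Real q$ vanishes at all branch points. By~\eqref{handle}, the values of $q$ at the two roots of $H_k$ are $N_k+\frac12r_k\log t_k$ and a vector that differs from this by $\pi ir_k$. This gives~\eqref{imag}.
\end{proof}

The $N_k$ are real linear in $(c,r)$. For small $t_k\neq0$, equation~\eqref{imag} therefore determines $r$ as a linear function of $c$, and $r\to0$ as $t\to0$. This describes $\cB$, and we take it as the definition of $\cB$ when some $e_j\leq0$.

\subsection{The Closing Conditions}\label{sub:closing}

For $\Sigma\in\cH_g^\circ$, choose a tree in $\bar D$ whose vertices are $\alpha_0,\dots,\alpha_g$ and $\pm1$, with $\pm1$ as end points. Lift its $g+2$ edges to $\Sigma$. Integrating along them and dividing by $i$ gives a linear map $\per\colon\cB\to\R^{g+2}$. A different tree changes $\per$ by an element of $\mathrm{GL}_{g+2}(\Z)$.

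\begin{lem}\label{rational}
The map $\per$ is injective. The curve $\Sigma$ lies in $\cS_g$ if and only if the plane $\Phi(\Sigma)=\per(\cB)\in\Gr(2,\R^{g+2})$ is rational.
\end{lem}

\begin{proof}
Twice the integral along an edge is a period or a closing integral. Conversely, consider the tree and its mirror image, joined at $1$, with the edges to $-1$ omitted. This tree spans all the branch points, and the integral along the connecting arc is both real and imaginary, hence zero. So every period and closing integral is an integer combination of the entries of $2i\per$. Thus (H3) says that $\per(\Theta^l)\in\pi\Z^{g+2}$.

If $\per$ vanishes on an element of $\cB$, its primitive is a single valued odd function with at most simple poles, lying over $0$ and $\infty$. It is therefore $\eta/\zeta$ times a polynomial of degree at most $1-g$. This polynomial vanishes at $\pm1$, so it is zero. Hence $\per$ is injective, and (H2) and (H3) can be met together exactly when the plane is rational.
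\end{proof}

The map $\Phi$ is locally defined and real analytic, and its target has dimension $2g$. In the family~\eqref{family} we may take the entries of $i\per$ to be
\begin{equation}\label{entries}
\begin{gathered}
q(\alpha_1),\dots,q(\alpha_{g_0}),\qquad \Gamma_1,\dots,\Gamma_m,\qquad q(1),\ q(-1),\\
\pi ir_k,\qquad N_k+\tfrac12r_k\log t_k\qquad(1\leq k\leq n).
\end{gathered}
\end{equation}
Let $\hat\cH$ be a small contractible space of parameters $(\alpha_l,\theta_j,e_j,z_k,\log t_k)$, in which each $e_j$ may have either sign and each $\log t_k$ ranges over a left half plane. On $\hat\cH$ the entries $q(\alpha_l)$ and $q(\pm1)$ are close to those of $\Sigma_0$, so they are injective on $\cB$. Thus~\eqref{entries} extends $\Phi$ to a single valued analytic map on $\hat\cH$.

It is convenient to replace the point $-1$ by a movable point $-e^{i\vartheta}$. Put
\[
y=(\alpha_l,\theta_j,e_j,c,\vartheta),
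\]
and let $y_0$ be the value given by $\Sigma_0$, its basis, the $\xi_j$, and $e=0$, $\vartheta=0$. Define
\[
\Pi(y,z,r,t)=-i\big(q(\alpha_1),\dots,q(\alpha_{g_0}),\Gamma_1,\dots,\Gamma_m,q(1),q(-e^{i\vartheta})\big).
\]
By Lemma~\ref{local} it takes values in $(\R^2)^{g_0+m+2}$. The space of $y$ has dimension $2(g_0+m+2)+3$, which is three more than that of the target.

\subsection{Whitham Deformations}\label{sub:whitham}

At $t=0$ the handles are simple poles of $\Theta$, and
\begin{equation}\label{tzero}
\begin{gathered}
q=q_y+\sum_kr_kL_k,\\
N_k=q_y(z_k)+\sum_{l\neq k}r_lL_l(z_k)+(\text{a scalar multiple of }r_k).
\end{gathered}
\end{equation}
Here $q_y$ is the primitive for $r=0$ and depends only on $y$. The scalar function $L_k$ depends only on $y$ and $z_k$, and equals $\log(\zeta-z_k)$ plus a holomorphic function near $z_k$.

On $\Sigma_0$ define
\[
v_k=\Real q(\zeta_k),\qquad q'(\zeta_k)=a_kv_k,\qquad f_k=v_k\wedge q''(\zeta_k).
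\]
The number $a_k\in\C$ exists and $f_k\neq0$ because $\zeta_k$ is a crossing point. Admissibility gives $a_k\neq0$.

A \emph{variation} is a pair $(\dot y,\beta)$, where $\dot y$ is a tangent vector at $y_0$ and $\beta\in\C^n$. Put
\[
\dot q=\partial_{\dot y}q_y+\sum_kv_k\,\partial_{\beta_k}L_k ,
\]
where $\partial_{\beta_k}$ differentiates with respect to $z_k$ in the direction $\beta_k$. The derivatives are taken at $y=y_0$ and $z_k=\zeta_k$, with $\zeta$ fixed. At $t=0$ we likewise have $\Pi=\Pi_y+\sum r_k\Pi_k$, and we define $\dot\Pi$ by the same formula. A variation is \emph{isoperiodic} if $\dot\Pi=0$. Let $\cP$ be the three-dimensional real vector space of functions
\[
Q(\zeta)=Q_0+Q_1\zeta+\bar Q_1\zeta^{-1},\qquad Q_0\in\R,\ Q_1\in\C .
\]

\begin{lem}\label{whitham}
For each isoperiodic variation there is $Q\in\cP$ with
\begin{equation}\label{Q}
\dot q\wedge dq=(\zeta-\zeta^{-1})\,Q(\zeta)\,\frac{d\zeta}{\zeta}.
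\end{equation}
The map $(\dot y,\beta)\mapsto(Q,\beta)$ is an isomorphism from the isoperiodic variations onto $\cP\times\C^n$. For $\beta=0$, the map $\dot y\mapsto\dot\Pi$ is surjective. Every isoperiodic variation satisfies
\begin{align}
\dot e_j&=\nu_jQ(\xi_j),\label{edot}\\
(v_k\wedge\dot q)(\zeta_k)&=-a_k^{-1}\big((1-\zeta_k^{-2})Q(\zeta_k)+f_k\beta_k\big),\label{qdot}\\
\dot\vartheta&=M(Q)+\sum_k\Real(\kappa_k\beta_k).\label{thdot}
\end{align}
The constants $\nu_j$ and $\kappa_k$ are nonzero and are given, along with $M$, by
\[
\nu_j=-\frac{8\Imag\xi_j}{\Delta(\xi_j)},\qquad
\kappa_k=\frac{4i}{a_k\zeta_k(1-\zeta_k^2)},\qquad
M(Q)=M_0(Q)+\sum_j\frac{4Q(\xi_j)}{\Delta(\xi_j)},
\]
where the linear functional $M_0$ depends only on $\Sigma_0$ and its basis.
\end{lem}

\begin{proof}
By our normalisation and $\dot\Pi=0$, the differential $d\dot q$ on $\Sigma_0$ has no residues and no periods. So $\dot q$ is a single valued meromorphic function. It is odd under $\sigma$ and satisfies $\rho^*\dot q=-\overline{\dot q}$. It has at most simple poles over $0$ and $\infty$. Its other poles lie over the points $\alpha_l,\xi_j,\zeta_k$ and their mirror images. Differentiating the local forms of $q$, and using $\dot\Pi=0$ to remove the constant terms, gives
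\begin{equation}\label{expand}
\begin{aligned}
\dot q&=-\dot\alpha_l\,q'+O(|\zeta-\alpha_l|^{1/2})&&\text{at }\alpha_l,\\
\dot q&=\frac{\dot e_j}{2u}\Big(q_\theta(\xi_j)+\frac u2q_{\theta\theta}(\xi_j)\Big)-\dot\theta_jq_\theta(\xi_j)+O(u)&&\text{at }\xi_j,\\
\dot q&=-\frac{\beta_kv_k}{\zeta-\zeta_k}+O(1)&&\text{at }\zeta_k,\\
\dot q(1)&=0,\qquad\dot q(-1)=-\dot\vartheta\,q_\theta(-1).
\end{aligned}
\end{equation}
Each polar term in~\eqref{expand} is parallel to $dq$. Hence $\dot q\wedge dq$ is a rational $1$-form in $\zeta$ whose only poles are at $0$ and $\infty$, of order at most three. It is real on $\S^1$ and vanishes at $\pm1$. This proves~\eqref{Q}.

At $\xi_j$ the expansion gives $\dot q\wedge q_\theta=\frac14\dot e_j\Delta(\xi_j)$, and the right side of~\eqref{Q} is $-2\sin\theta\,Q\,d\theta$. This proves~\eqref{edot}. At $\zeta_k$ it gives $\dot q\wedge q'=-f_k\beta_k-a_k(v_k\wedge\dot q)(\zeta_k)$, which proves~\eqref{qdot}.

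Suppose that $Q=0$ and $\beta=0$. Then $\dot e_j=0$, and $\dot q=\psi q_\theta$ for a rational function $\psi$ of $\zeta$. By admissibility, the vector $q_\theta$ has no zeros, and it has simple poles at the branch points and over $0$ and $\infty$. So $\psi$ has no poles. Since $\psi(1)=0$, we get $\dot q=0$. Now~\eqref{expand} and the principal part over $0$ show that $\dot y=0$. Thus the map to $\cP\times\C^n$ is injective. The isoperiodic variations have dimension at least $3+2n$, so it is an isomorphism. Those with $\beta=0$ have dimension exactly three, so $\dot y\mapsto\dot\Pi$ is surjective.

For~\eqref{thdot}, apply what we have proved with $m=n=0$. This gives a function $\dot q_0$ with the same $Q$, and we denote its value of $\dot\vartheta$ by $M_0(Q)$. Again $\dot q-\dot q_0=\psi q_\theta$, where $\psi$ is rational and real on $\S^1$. Its poles can be read from~\eqref{expand}, so on $\S^1$
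\[
\psi=\text{const}+\sum_j\frac{\dot e_j}4\cot\frac{\theta-\theta_j}2+2\sum_k\Real\frac{i\beta_k}{a_k\zeta_k(\zeta-\zeta_k)} .
\]
The last line of~\eqref{expand} gives
\[
\dot\vartheta-M_0(Q)=\psi(1)-\psi(-1)=-\sum_j\frac{\dot e_j}{2\Imag\xi_j}+\sum_k\Real(\kappa_k\beta_k).
\]
Substituting~\eqref{edot} completes the proof.
\end{proof}

\begin{thm}\label{dense}
For every $g$, the regular curves form an open dense subset of $\cH_g$. The level sets of $\Phi$ foliate this subset by orientable surfaces. The spectral curves in it are a union of leaves, and this union is dense in $\cH_g$.
\end{thm}

\begin{proof}
For $g=0$ every curve of $\cH_0^\circ$ is regular. For $g\geq1$ take $g_0=n=0$ and $m=g$. The functionals $Q\mapsto Q(\xi)$ for distinct $\xi\in\S^1$ are not proportional, so after moving $\xi_1$ we may assume that $M\neq0$. Then some vector in the kernel of $d\Pi$ has $\dot\vartheta\ne0$. Hence the restriction of $\Pi$ to $\vartheta=0$ is a submersion at $y_0$, and also at nearby points with all $e_j>0$. These points are regular curves. The curves that are not regular therefore form a proper real analytic subset of the connected manifold $\cH^\circ_g$, which is nowhere dense.

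A submersion is an open map and rational planes are dense, so Lemma~\ref{rational} gives the claims about spectral curves. Finally, $d\Phi$ identifies the normal bundle of the foliation with $\Hom_\R(\cB,\R^{g+2}/\per\cB)$. The isomorphism $c\colon\cB\to\C$, which is defined up to sign, gives this bundle a complex structure that does not depend on the tree. So the normal bundle is oriented. Since $\cH_g$ is a complex manifold, the leaves are oriented too.
\end{proof}

\subsection{A Limit of the Period Conditions}\label{sub:limit}

Call a compact connected component of the solution set of a system of smooth equations \emph{nondegenerate} if the differentials of the equations are independent along it. By the implicit function theorem, such a component persists when the equations are varied smoothly, and it moves by a small isotopy.

Put $\lambda_k=2(1-\zeta_k^{-2})/(a_kf_k)\neq0$. For $s_k,\mu_0\in\R$ and $\mu_1,\dots,\mu_n\in\C$, consider the following equations for $(Q,W)\in\cP\times\C^n$:
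\begin{equation}\label{model}
W_k^2=\mu_k+\lambda_kQ(\zeta_k)\quad(1\leq k\leq n),\qquad
M(Q)+\sum_ks_k\Real(\kappa_kW_k)=\mu_0 .
\end{equation}
These are $2n+1$ real equations in $2n+3$ real unknowns.

\begin{lem}\label{limit}
Let $Z$ be a nondegenerate component of~\eqref{model}. Let $e_j^0\in\R$ and put $\ell_j=e_j^0+\nu_jQ(\xi_j)$. Suppose that $0$ is a regular value of each $\ell_j|_Z$, that no two of the $\ell_j$ vanish at the same point of $Z$, and that
\[
F=Z\cap\{\ell_1>0,\dots,\ell_m>0\}
\]
is nonempty and connected. Then $F$ occurs in genus $g=g_0+m+2n$.
\end{lem}

\begin{proof}
A small change in the $s_k$ preserves the hypotheses and the diffeomorphism type of $F$. Replacing $W_k$ by $-W_k$ changes the sign of $s_k$. So we may assume that all $s_k>0$.

\emph{Step 1: a reference curve.} Let $w^0\in\C^n$ and $\vartheta^0\in\R$, to be chosen later. Let $\dot y^0$ have components $\dot e_j=e_j^0$ and $\dot\vartheta=\vartheta^0$, and all others zero. For small $\epsilon>0$ put
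\[
y^\epsilon=y_0+\epsilon^2\dot y^0,\qquad z_k^\epsilon=\zeta_k+\epsilon w_k^0,\qquad \log t_k^\epsilon=-\frac2{\epsilon s_k}.
\]
The function $t^\epsilon_k$ is smooth and vanishes to infinite order at $\epsilon=0$. Since $\Pi$ and $N_k$ are analytic in $t$, their Taylor series in $\epsilon$ may be computed with $t=0$, using~\eqref{tzero}.

Equation~\eqref{imag} now reads $r_k=\epsilon s_k\Real N_k$. Its solution is $r_k^\epsilon=\epsilon s_kv_k^\epsilon$, where
\[
v_k^\epsilon=v_k+\epsilon v_k^1+O(\epsilon^2)
\]
is smooth for $\epsilon\geq0$. By~\eqref{tzero}, $v_k^1$ is $\Real(a_kw_k^0)v_k$ plus terms that do not involve $w^0$ or $\dot y^0$. In particular $v_k^1\wedge v_k$ is independent of these choices.

\emph{Step 2: the rescaled equations.} Keep $r=r^\epsilon$ fixed. We look for parameters with $\vartheta=0$ at which $\Pi$ and the vectors $N_k+\frac12r_k\log t_k$ take their reference values. At such parameters~\eqref{imag} holds and the entries~\eqref{entries} are constant. Introduce new unknowns $(\dot y,w,\tau)$ by
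\[
y=y^\epsilon+\epsilon^2\dot y,\qquad z_k=\zeta_k+\epsilon w_k,\qquad\log t_k=\log t_k^\epsilon+\tau_k .
\]
Write $\delta$ for the difference between a quantity and its reference value. Choose real linear functionals $\chi_k$ on $\R^2$ with $\chi_k(v_k)=1$, and extend them to $\C^2$. For small $\epsilon>0$ our conditions are equivalent to
\begin{equation}\label{scaled}
\begin{aligned}
\epsilon^{-2}\,\delta\Pi&=0,&
\epsilon^{-1}\chi_k(\delta N_k)+\tfrac12s_k\chi_k(v_k^\epsilon)\,\tau_k&=0,\\
\epsilon^{-2}\,v_k^\epsilon\wedge\delta N_k&=0,&
\vartheta^0+\dot\vartheta&=0 .
\end{aligned}
\end{equation}
The functions $t_k=t_k^\epsilon e^{\tau_k}$ still vanish to infinite order at $\epsilon=0$. Put $\beta_k=s_k(w_k-w_k^0)$, and let $\dot q$ and $\dot\Pi$ belong to the variation $(\dot y,\beta)$. Expanding~\eqref{tzero} gives
\begin{align*}
\delta\Pi&=\epsilon^2\dot\Pi+O(\epsilon^3),\\
\delta N_k&=\epsilon a_k(w_k-w_k^0)v_k+O(\epsilon^2),\\
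v_k^\epsilon\wedge\delta N_k&=\epsilon^2\Big((v_k\wedge\dot q)(\zeta_k)+\tfrac12f_k\big(w_k^2-(w_k^0)^2\big)+p_k(w_k-w_k^0)\Big)+O(\epsilon^3),
\end{align*}
where
\[
p_k=a_k\,v_k^1\wedge v_k+\sum_{l\neq k}s_l\,(v_k\wedge v_l)\,L_l'(\zeta_k).
\]
In the third expansion the multiple of $r_k$ in~\eqref{tzero} drops out, because $v_k^\epsilon\wedge r_k^\epsilon=0$. The term of order $\epsilon$ vanishes because $v_k\wedge q'(\zeta_k)=0$. It follows that the left sides of~\eqref{scaled} extend smoothly to $\epsilon=0$.

At $\epsilon=0$ the equation for $\Pi$ says that $(\dot y,\beta)$ is isoperiodic. By Lemma~\ref{whitham} this equation has surjective differential, and we may use $(Q,w,\tau)$ as coordinates on its solution set. The equations involving $\chi_k$ determine $\tau$. Put
\[
W_k=w_k+\frac{p_k}{f_k}-\frac{s_k}{a_k},
\]
and let $W_k^0$ be the value at $w_k^0$. By~\eqref{qdot} and~\eqref{thdot}, the remaining equations are
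\[
W_k^2=(W_k^0)^2+\lambda_kQ(\zeta_k),\qquad
\vartheta^0+M(Q)+\sum_ks_k\Real\big(\kappa_k(W_k-W_k^0)\big)=0 .
\]
By Step 1, $p_k$ is independent of $w^0$ and $\vartheta^0$. We may therefore choose first $w^0$ and then $\vartheta^0$ so that these equations are~\eqref{model}. By~\eqref{edot}, the function $\epsilon^{-2}e_j=e_j^0+\dot e_j$ equals $\ell_j$ on the solution set at $\epsilon=0$.

Hence $Z$ gives a nondegenerate component of~\eqref{scaled} at $\epsilon=0$. For small $\epsilon>0$ it persists as a nondegenerate component $Z_\epsilon$. The sets $\{e_j=0\}$ meet $Z_\epsilon$ transversally in disjoint curves, and the part of $Z_\epsilon$ where all $e_j>0$ is diffeomorphic to $F$. Fix such an $\epsilon$.

\emph{Step 3: the component of $\cS_g$.} Now let $r$ vary as well. Nondegeneracy shows that, with $\vartheta=0$, the map
\[
(y,z,\log t,r)\mapsto\big(\Pi,\ N_k+\tfrac12r_k\log t_k,\ r\big)
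\]
is a submersion along $Z_\epsilon$. It remains so when we restrict to the preimage of the subspace on which the middle entries are imaginary. Near $Z_\epsilon$ this preimage is the bundle of bases of $\cB$ over $\hat\cH$, and the restricted map is $(\per\Theta^1,\per\Theta^2)$. A basis is determined by its periods. So $Z_\epsilon$ projects diffeomorphically onto a compact component $L$ of a fibre of $\Phi$ in $\hat\cH$, and $\Phi$ is a submersion along $L$.

Distinct points of $L$ give distinct polynomials $P$. Indeed, $P$ determines $(\alpha_l,\theta_j,e_j,z_k,t_k)$ and hence $\cB$. The fixed value of $\Pi$ then determines the basis, and so determines $N_k$. The fixed value of $N_k+\frac12r_k\log t_k$ then determines $\log t_k$. Passing from $\log t_k$ to $t_k$ is thus a local diffeomorphism that is injective on the compact set $L$, and hence on a neighbourhood of $L$.

By Ehresmann's theorem, $L$ has such a neighbourhood of the form $V\times L$, on which $\Phi$ is the projection to a ball $V$ in a standard affine chart of the Grassmannian. The hypersurfaces $\{e_j=0\}$ are transverse to $L$ and disjoint near it, so we may choose the product structure to preserve them. The part where all $e_j>0$ is then an open set $\mathcal U\cong V\times F$ of regular curves in $\cH_g$. By Lemma~\ref{rational}, it meets $\cS_g$ in $(V\cap\Q^{2g})\times F$.

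Each slice $\{x\}\times F$ is closed in $\cH_g$, because $\{x\}\times L$ is compact and its remaining points give polynomials with a root on $\S^1$. Consider a path in $\cS_g$ that starts in a rational slice. The set of times at which it lies in that slice is closed. It is also open, because $\mathcal U$ is open and $\Q^{2g}$ is totally disconnected. So the slice is an entire path component.
\end{proof}

\subsection{The Topology of the Moduli Space}\label{sub:top}

Let $J_d$ be the real span of the functions
\[
Q\mapsto\Real\big(a\,Q(\zeta)^p\big),\qquad a\in\C,\quad\zeta\in\C^\times,\quad1\leq p\leq d,
\]
on $\cP$. If we write $Q=T+X\cos\theta+Y\sin\theta$, these functions solve the wave equation $U_{TT}=U_{XX}+U_{YY}$. The space $J_d$ contains all linear functionals, and in particular $M$. For $W_k^0\in\C^\times$ define, near $Q=0$,
\[
\varphi_k(Q)=\Real\Big(\kappa_k\Big(\sqrt{(W_k^0)^2+\lambda_kQ(\zeta_k)}-W_k^0\Big)\Big),
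\]
using the square root that equals $W_k^0$ at $Q=0$. On this branch, and with $\mu_k=(W_k^0)^2$, the solutions of~\eqref{model} form a graph over a level set of $M+\sum s_k\varphi_k$. Any level can be obtained by choosing $\mu_0$.

\begin{lem}\label{approx}
Let $n\geq d^2+3d$ and $U\in\R+J_d$. There are $W_k^0\in\C^\times$ and real numbers $s_k(\delta)$ such that, as $\delta\to0$,
\[
U(0)+\delta^{-d}\Big(M+\sum_ks_k(\delta)\varphi_k\Big)(\delta Q)\longrightarrow U(Q),
\]
with all derivatives, uniformly on compact subsets of $\cP$.
\end{lem}

\begin{proof}
As a function of $\zeta$, $Q(\zeta)^p$ is a Laurent polynomial with exponents between $-p$ and $p$ that is real on $\S^1$. It has $2p+1$ real coefficients, so $\dim J_d\leq d^2+2d$. Let $I_k\subset J_d$ be the span of the generators with $\zeta=\zeta_k$. For $p\leq d$, Lagrange interpolation expresses $Q(\zeta)^p$ linearly through its values at any $2d+1$ distinct points of $\C^\times$. Since $Q(\bar\zeta_k^{-1})=\overline{Q(\zeta_k)}$, any $d+1$ of the spaces $I_k$ span $J_d$.

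The Taylor polynomial of degree $d$ of $\varphi_k$ is
\[
\sum_{p=1}^d\binom{1/2}{p}\Real\big(\kappa_k\lambda_k^p\,(W_k^0)^{1-2p}\,Q(\zeta_k)^p\big).
\]
The real and imaginary parts of the functions $W^{1-2p}$ on $\C^\times$ are linearly independent. So these polynomials span $I_k$ as $W_k^0$ varies.

Choose $W_1^0,\dots,W_n^0$ in turn. Whenever $I_k$ is not contained in the span of the earlier Taylor polynomials, choose $W^0_k$ so that the span grows. If the final span were not $J_d$, it would contain at most $d$ of the $I_k$. It would then have grown at least $n-d\geq\dim J_d$ times, which is a contradiction. So the Taylor polynomials of the $\varphi_k$ span $J_d$.

Let $U_p\in J_d$ be the homogeneous part of $U$ of degree $p\geq1$. We can now choose $s_k(\delta)$, bounded as $\delta\to0$, so that the Taylor polynomial of $M+\sum s_k(\delta)\varphi_k$ is $\sum_{p=1}^d\delta^{d-p}U_p$. After rescaling, this polynomial becomes $U-U(0)$ and the remainder is $O(\delta)$ with all derivatives.
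\end{proof}

\begin{thm}\label{main}
Let $h,b\geq0$, and let $F$ be the closed orientable surface of genus $h$ with $b$ points removed. Then $F$ occurs in every genus
\[
g\geq6(h+1)(2h+5)+b-1 .
\]
In particular, for each such $g$, infinitely many path components of $\cS_g$ are properly embedded surfaces diffeomorphic to $F$.
\end{thm}

\begin{proof}
Put $d=2h+2$ and $n=d^2+3d$. Take the curve $\Sigma_0$ of genus $n-1$ from Lemma~\ref{base}, with its $n$ crossing points. Put $m=g-(3n-1)$, so that $m\geq b$ by hypothesis, and choose $\xi_1,\dots,\xi_m$ as in Part~\ref{sub:diff}.

We first construct a closed surface. Evaluation at three distinct points of $\S^1$ gives linear coordinates $x_1,x_2,x_3$ on $\cP$. Every polynomial of degree at most $d$ in a single one of them lies in $\R+J_d$. For $h=0$ put $U=x_1^2+x_2^2+x_3^2-1$. For $h\geq1$ we use the Chebyshev polynomial $T_d$, as in the Banchoff--Chmutov surfaces, and put
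\[
U=\tfrac12T_d(x_1)-1+(x_2^2-1)^2+x_3^2 .
\]
Its critical values lie in $\{-\frac32,-\frac12,\frac12\}$, so $Z_0=U^{-1}(0)$ is a smooth compact surface. It is the double of the planar region $\{U\leq0,\ x_3=0\}$. This region lies over an interval of the $x_1$-axis. Its fibre contains $x_2=\pm1$, and is one interval where $T_d(x_1)\leq0$ and two disjoint intervals elsewhere. Since $T_d\leq0$ on exactly $h+1$ intervals, the region retracts onto a ladder with $h+1$ rungs. It is a disc with $h$ holes, and $Z_0$ is a closed orientable surface of genus $h$.

Next we arrange that each functional $\Lambda_j(Q)=\nu_jQ(\xi_j)$ with $j\leq b$ has a unique and nondegenerate minimum on $Z_0$. Let $x^*$ be any minimum point of $\Lambda_1$ on $Z_0$. Replace $U$ by $U+\varepsilon|x-x^*|^2$ for small $\varepsilon>0$, which is still in $\R+J_d$. The new zero set is isotopic to the old one and contains $x^*$. Its other points lie in the interior of the compact set $\{U\leq0\}$, where $\Lambda_1>\Lambda_1(x^*)$. So the minimum is unique.

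To see that it is nondegenerate, note that the Hessian of $\Lambda_1|_{Z_0}$ at $x^*$ is a positive multiple of the Hessian of $U$ on the tangent plane. This was semidefinite and has become positive definite. Having a unique nondegenerate minimum is an open condition, so we may repeat the step for $\Lambda_2,\dots,\Lambda_b$ with smaller and smaller $\varepsilon$. The minimum points are distinct, since no two of the $\Lambda_j$ are proportional.

Now apply Lemma~\ref{approx} to $U$. For small $\delta$ it gives a nondegenerate component $Z$ of~\eqref{model} that is a graph over $\delta Z_1$, where $Z_1$ is a surface $C^2$-close to $Z_0$. Thus $Z$ has genus $h$, and $\Lambda_1,\dots,\Lambda_b$ have unique nondegenerate minima on it at distinct points. For $j\leq b$, choose $e_j^0$ slightly below $-\min_Z\Lambda_j$. By the Morse lemma, the sets $Z\cap\{\ell_j\leq0\}$ are disjoint closed discs, and $0$ is a regular value of each $\ell_j$. For $j>b$, choose $e_j^0$ so large that $\ell_j>0$ on $Z$. The part of $Z$ where all $\ell_j>0$ is diffeomorphic to $F$, and Lemma~\ref{limit} applies.
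\end{proof}

\subsection{The Moduli Space of Spectral Data}

Let $F$ be one of the components of $\cS_g$ given by Lemma~\ref{limit}. It lifts to the contractible subset of $\hat\cH$ where all $e_j>0$. On this subset $\per$ is single valued, and on $F$ its image is a fixed rational plane. The differentials satisfying (H1) and (H3) therefore form a trivial $\Z^2$-bundle over $F$. The torus bundle of line bundles satisfying (H4) extends over the contractible set, so it is trivial too. Hence the tuples $(\Sigma,\Theta^1,\Theta^2,E)$ with $\Sigma\in F$ form the product
\[
F\times\Mat_2^*\Z\times(\S^1)^g,
\]
where $\Mat_2^*\Z$ is the set of integer matrices with nonzero determinant. This holds even when $F$ is an annulus, in contrast to the nontrivial monodromy over the annuli of $\cS_1$ found in~\cite{CO20}. When $F$ is closed, each component of this product is a compact manifold of dimension $g+2$.

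\section{Corollaries}\label{sec:cor}

The map $\Phi$ is constant along any path of regular spectral curves. A path component of $\cS_g$ that consists of regular curves is therefore a leaf of the foliation in Theorem~\ref{dense}. We call it a \emph{regular component} and give it the smooth structure of that leaf. Theorem~\ref{dense} shows that it is orientable, and Theorem~\ref{main} supplies the converse.

\begin{thm}\label{iff}
A connected surface of finite type, without boundary, is diffeomorphic to a regular component of $\cS_g$ for some $g$ if and only if it is orientable. In that case this holds for all sufficiently large $g$. \qed
\end{thm}

In Theorem~\ref{main} the square roots $W_k$ were kept away from their branch points. Allowing them to branch gives components of much larger genus.

\begin{thm}\label{exp}
Let $g\geq32$ and $p=\lfloor(g+1)/3\rfloor-10$. The closed orientable surface of genus $1+2^{p-1}(p-2)$ occurs in genus $g$.
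\end{thm}

\begin{proof}
Put $n=p+10$ and $m=g+1-3n$, and take $\Sigma_0$ from Lemma~\ref{base}. For the moment set $s_k=0$ for $k>10$. Apply Lemma~\ref{approx} to the first ten crossing points, with $d=2$ and $U=x_1^2+x_2^2+x_3^2-1$. The equations for $W_1,\dots,W_{10}$, together with the last equation of~\eqref{model}, then have a nondegenerate component that is a graph over a strictly convex sphere $S\subset\cP$.

Let $k>10$. Since $|\zeta_k|\neq1$, the map $Q\mapsto Q(\zeta_k)$ sends $\cP$ onto $\C$. The equation $\mu_k+\lambda_kQ(\zeta_k)=0$ therefore defines a line, which we can translate freely by changing $\mu_k$. Choose these $p$ lines to meet $S$ transversally in two points each, with all $2p$ points distinct.

By transversality, the solutions of~\eqref{model} over this graph form a compact surface $Z$ along which the equations are independent. It is a branched cover of $S$ of degree $2^p$. A small loop around a point where the $k$th line meets $S$ changes the sign of $W_k$ alone, so $Z$ is connected. Each of the $2p$ branch points has $2^{p-1}$ preimages. Hence
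\[
\chi(Z)=2\cdot2^p-2p\cdot2^{p-1}=2^p(2-p),
\]
and $Z$ has genus $1+2^{p-1}(p-2)$. Lemma~\ref{limit}, with all $e_j^0$ large, completes the proof.
\end{proof}

\end{document}
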